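\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Ov}{\mathcal{O}}

\title{Hadwiger's conjecture for circular arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular arc graph is the intersection graph of a finite family of arcs of a
circle. Hadwiger conjectured that every graph with chromatic number $k$ has the
complete graph on $k$ vertices as a minor. The conjecture has recently been
disproved for general graphs. Belkale and Chandran proved it for proper circular
arc graphs, in which no arc contains another, and left the case of arbitrary arcs
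open. We prove Hadwiger's conjecture for all circular arc graphs.
\end{abstract}

\section{Introduction}

A graph is a \emph{circular arc graph} if its vertices can be identified with
arcs of a circle so that its edges are exactly the intersecting pairs of arcs.
It is a \emph{proper} circular arc graph if the arcs can be chosen so that none
contains another. Every interval graph is a circular arc graph, but circular arc
graphs need not be perfect, as the odd cycles show. Golumbic~\cite{Golu} gives an
introduction to these classes.

The coloring of circular arc graphs has been studied since the work of
Tucker~\cite{Tuck}. Tucker conjectured, and Karapetyan~\cite{Kara} proved, that
the number of colors needed is at most $\frac32$ times the size of a largest
clique. Finding an optimal coloring is NP-hard~\cite{Garey}, although it takes
only polynomial time when the arcs are proper~\cite{Orlin}. In this paper we
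bound the number of colors by the size of a largest clique minor.

\begin{defn}
A \textbf{$k$-coloring} of a graph $G$ gives each vertex one of $k$ colors so
that adjacent vertices get different colors. The \textbf{chromatic number}
$\chi(G)$ is the least $k$ for which $G$ has a $k$-coloring. A \textbf{clique} is
a set of pairwise adjacent vertices, and $\omega(G)$ is the largest size of a
clique.
\end{defn}

\begin{defn}
A \textbf{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting
edges. Thus the complete graph $K_n$ is a minor of $G$ if and only if $G$ has $n$
disjoint connected subgraphs, every two of which are joined by an edge. The
largest such $n$ is the \textbf{Hadwiger number} $\eta(G)$.
\end{defn}

\begin{conj}[Hadwiger~\cite{Hadwiger}]
Every graph $G$ satisfies $\chi(G)\le\eta(G)$.
\end{conj}

The conjecture holds when $\chi(G)\le 4$~\cite{Hadwiger,Dirac}. The cases
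$\chi(G)=5$ and $\chi(G)=6$ were reduced to the four color theorem by
Wagner~\cite{Wagner} and by Robertson, Seymour and Thomas~\cite{RST},
respectively; see the survey of Seymour~\cite{Seymour}. Two preprints of 2026
have changed the general picture. Norin and Steiner~\cite{NorinSteiner} proved
that $\chi(G)=O(\eta(G))$, while OpenAI~\cite{OpenAI} constructed graphs of
independence number two with $\chi(G)>\eta(G)$. The question now is which classes
of graphs satisfy the exact inequality.

Reed and Seymour~\cite{ReedSeymour} proved the conjecture for line graphs of
multigraphs, and Belkale and Chandran~\cite{BC} proved it for proper circular arc
graphs. Chudnovsky and Fradkin~\cite{CF} extended both results to
\emph{quasi-line} graphs, in which the neighborhood of every vertex is a union of
two cliques. A circular arc graph can contain an arbitrarily large induced star,
so their theorem does not apply once arcs may be nested. Maffray, Penev and
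Vu\v{s}kovi\'c~\cite{MPV} proved the conjecture for \emph{rings}, another
subclass of the circular arc graphs.

The problem for the whole class was raised in~\cite{BC}. Narayanaswamy, Belkale,
Chandran and Sivadasan~\cite{NBCS} showed that $\eta(G)\le 2\chi(G)-1$ for every
circular arc graph, and suggested the class as a place to look for a
counterexample. The best lower bound that we know of for the whole class is
$\eta(G)\ge\omega(G)\ge\frac23\chi(G)$, from Karapetyan's theorem. We prove that
$\eta(G)\ge\chi(G)$ for every circular arc graph (Theorem~\ref{thm:main}).

The proof has three steps. Let $k$ be the Hadwiger number of a minimum
counterexample. We first show that the counterexample is $(k+1)$-connected. Next,
the failure of a greedy $k$-coloring gives three large cliques. Finally we join
these cliques by disjoint paths to obtain a $K_{k+1}$ minor.

Several of the ideas have precedents. The plan of excluding small cuts by
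contraction and then building the minor from disjoint paths is that
of~\cite{ReedSeymour} and~\cite{CF}. Our first step turns two-colored paths into
a rooted minor. Kriesell and Mohr~\cite{KM} studied when this is possible, and
showed that it fails in general. Greedy sequences of disjoint arcs, which we use
in the second step, go back to Tucker~\cite{Tuck}. The use of Mader's theorem to
obtain a clique minor from three cliques comes from~\cite{RST}; see
also~\cite{KLNZ}.

\begin{rem}
The inequality $\chi\le\eta$ is attained by complete graphs and by odd cycles.
Minors cannot be replaced by subdivisions in it: as observed in~\cite{BC},
Catlin's counterexample~\cite{Catlin} to the conjecture of Haj\'os is a circular
arc graph.
\end{rem}

\section{Preliminaries}

All graphs are finite and simple. We fix a representation of each circular arc
graph and do not distinguish a vertex from its arc. As usual, we may assume that
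the arcs are closed, that no arc is a single point or the whole circle, and that
all endpoints are distinct. A set of arcs induces a connected subgraph if and
only if its union is connected.

\begin{defn}
The \textbf{overlap set} $\Ov(p)$ of a point $p$ of the circle is the set of arcs
that contain $p$. The \textbf{left endpoint} $l(v)$ of an arc $v$ is the point at
which $v$ begins when it is traversed clockwise.
\end{defn}

Every overlap set is a clique. A clique need not be contained in an overlap set.

\begin{lem}\label{lem:contract}
Let $R_1,\dots,R_n$ be disjoint vertex sets of a circular arc graph $G$, each
inducing a connected subgraph. Contract each $R_i$ to a single vertex and delete
all other vertices. The resulting minor of $G$ is a circular arc graph.
\end{lem}
\begin{proof}
Represent $R_i$ by the union of its arcs. If this union is the whole circle,
remove from it a short open arc that contains no endpoint; this changes no
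adjacency.
\end{proof}

\begin{lem}\label{lem:points}
Let $G$ be a circular arc graph and suppose that $G-S$ is disconnected. Then
there are points $s,t$, which are not endpoints of arcs, such that
$\Ov(s)\cup\Ov(t)\subseteq S$ and each of the two open arcs between $s$ and $t$
contains an arc of $G$.
\end{lem}
\begin{proof}
The unions of the components of $G-S$ are pairwise disjoint closed arcs, and
there are at least two of them. Take $s$ just before one of them and $t$ just
after it.
\end{proof}

\begin{defn}
Given a coloring and two colors $c,d$, a \textbf{$(c,d)$-chain} is a component of
the subgraph induced by the vertices colored $c$ or $d$.
\end{defn}

Interchanging $c$ and $d$ on one $(c,d)$-chain gives another coloring.

We use Hall's marriage theorem and the two results below. The first is K\"onig's
theorem on bipartite matchings, applied to the complement graph
(see~\cite{Diestel}).

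\begin{thm}[K\"onig]\label{thm:konig}
If the vertex set of $G$ is a union of two cliques, then $\chi(G)=\omega(G)$.
\end{thm}

The second is Mader's theorem~\cite{Mader}, in the form given by
Schrijver~\cite{Schrijver}. Let $\mathcal A$ be a collection of disjoint vertex
sets of a graph. An \emph{$\mathcal A$-path} is a path whose ends lie in two
different members of $\mathcal A$.

\begin{thm}[Mader]\label{thm:mader}
The maximum number of vertex disjoint $\mathcal A$-paths in a graph $G$ equals
the minimum of
\[
 |U_0|+\sum_{i=1}^{h}\left\lfloor \frac{|B_i|}{2}\right\rfloor
\]
over all partitions $U_0,U_1,\dots,U_h$ of $V(G)$, with $U_0$ possibly empty,
such that every $\mathcal A$-path disjoint from $U_0$ uses an edge with both ends
in the same $U_i$. Here $B_i$ is the set of vertices of $U_i$ that lie in a
member of $\mathcal A$ or have a neighbor outside $U_0\cup U_i$.
\end{thm}

\section{Hadwiger's conjecture for circular arc graphs}

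Suppose that some circular arc graph has chromatic number greater than its
Hadwiger number. Let $\G$ be such a graph with as few vertices as possible, and
put $k=\eta(\G)$. Table~\ref{tab:notation} lists the notation for this section.

\begin{table}[ht]
\centering
\begin{tabular}{|lp{0.76\linewidth}|}
\hline
$\G$ & a counterexample with fewest vertices among circular arc graphs, together
with a fixed representation\\
$k$ & the Hadwiger number $\eta(\G)$\\
$\Ov(p)$ & the set of arcs that contain the point $p$\\
$l(v)$ & the left endpoint of the arc $v$\\
\hline
\end{tabular}
\caption{Notation}
\label{tab:notation}
\end{table}

The graph $\G$ has no $k$-coloring, and $\omega(\G)\le k$. A minor of $\G$ has
Hadwiger number at most $k$, so the choice of $\G$ gives the following.

\begin{lem}\label{lem:minimal}
Every minor of $\G$ that is a circular arc graph and has fewer vertices than $\G$
has a $k$-coloring.
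\end{lem}

Our first aim is to show that $\G$ has no small separating set. For this we need
a fact about colored intervals.

\begin{lem}\label{lem:interval}
Let $X$ and $Y$ be disjoint sets of colors. Let $\mathcal I$ be a finite family
of closed subintervals of a segment $[s,t]$, colored from $X\cup Y$ so that
intervals of the same color are disjoint. Suppose that
\begin{enumerate}[(i)]
\item for each $x\in X$, some interval $a_x$ of color $x$ contains $s$, and no
interval of color $x$ contains $t$;
\item for each $y\in Y$, some interval $b_y$ of color $y$ contains $t$, and no
interval of color $y$ contains $s$.
\end{enumerate}
Call $(x,y)\in X\times Y$ a \emph{covering pair} if the intervals colored $x$ or
$y$ cover $[s,t]$. Then there are pairwise disjoint subfamilies
$R_c\subseteq\mathcal I$, $c\in X\cup Y$, each with connected union, such that
$a_x\in R_x$ for all $x\in X$, $b_y\in R_y$ for all $y\in Y$, and the unions of
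$R_x$ and $R_y$ intersect for every covering pair $(x,y)$.
\end{lem}
\begin{proof}
Call the intervals other than the $a_x$ and $b_y$ \emph{inner}; they contain
neither $s$ nor $t$. We use induction on the number of inner intervals. If there
are none, then $a_x$ meets $b_y$ for every covering pair, and we take
$R_x=\{a_x\}$ and $R_y=\{b_y\}$.

Otherwise let $n_X$ and $n_Y$ be the numbers of inner intervals with colors in
$X$ and in $Y$. By symmetry we may assume that $n_Y\ge n_X$, and then $n_Y\ge1$.
A \emph{gap} of color $x\in X$ is an open interval between two consecutive
intervals of color $x$. We regard gaps of different colors as distinct. There is
one gap immediately before each inner interval with a color in $X$, so there are
exactly $n_X$ gaps.

For a set $M$ of inner intervals with colors in $Y$, let $\Gamma(M)$ be the set
of gaps that are contained in some member of $M$. Since $n_Y\ge n_X$, there is a
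nonempty $M$ with $|\Gamma(M)|\le|M|$. Choose one that is minimal under
inclusion.

We claim that the gaps in $\Gamma(M)$ can be matched to distinct members of $M$
that contain them. This is clear if $|M|=1$. If $|M|\ge2$, then
$|\Gamma(M')|>|M'|$ for every nonempty proper subset $M'$ of $M$. Taking
$|M'|=|M|-1$ shows that $|\Gamma(M)|=|M|$. Hall's theorem now gives a perfect
matching between $M$ and $\Gamma(M)$, which proves the claim.

Form a new family $\mathcal I'$ by deleting the members of $M$ and \emph{filling}
every gap in $\Gamma(M)$. To fill a gap of color $x$ is to merge it with the
intervals of color $x$ on its two sides into one interval of color $x$. The
family $\mathcal I'$ satisfies the hypotheses of the lemma and has fewer inner
intervals.

Every covering pair $(x,y)$ of $\mathcal I$ is a covering pair of $\mathcal I'$.
To see this, let $J\in M$ have color $y$. The points just outside $J$, on either
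side, lie in no interval of color $y$, so they lie in intervals of color $x$.
Hence both endpoints of $J$ lie in intervals of color $x$. Therefore a point of
$J$ that lies in no interval of color $x$ lies in a gap of color $x$ contained in
$J$, and this gap has been filled.

For $J'\in\mathcal I'$, let $\Phi(J')\subseteq\mathcal I$ consist of the
intervals that were merged to form $J'$, together with the members of $M$ matched
to the gaps between them. If $J'$ was left unchanged, then $\Phi(J')=\{J'\}$. The
families $\Phi(J')$ are pairwise disjoint, and the union of $\Phi(J')$ is
connected and contains $J'$. Let $R'_c$ be the subfamilies given by the induction
hypothesis for $\mathcal I'$. Then the subfamilies
$R_c=\bigcup_{J'\in R'_c}\Phi(J')$ have the required properties.
\end{proof}

\begin{lem}\label{lem:connected}
No set of at most $k$ vertices disconnects $\G$.
\end{lem}
\begin{proof}
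Suppose that some such set does. Take $s,t$ as in Lemma~\ref{lem:points}, and put
\[
 T=\Ov(s)\cup\Ov(t),\qquad Z=\Ov(s)\cap\Ov(t),\qquad
 A=\Ov(s)\setminus Z,\qquad B=\Ov(t)\setminus Z .
\]
Then $|T|\le k$. Write $[s,t]$ for the closed arc that runs clockwise from $s$ to
$t$. Let $V_1$ be the set of arcs of $\G-T$ inside $[s,t]$, and let $V_2$ be the
set of the other arcs of $\G-T$. Both sets are nonempty, and no edge joins them.
Put $G_i=\G[T\cup V_i]$ for $i=1,2$. We will find $k$-colorings of $G_1$ and
$G_2$ that partition $T$ into color classes in the same way. After a permutation
of the colors they combine into a $k$-coloring of $\G$, which is a contradiction.

By Lemma~\ref{lem:minimal}, $G_1$ has a $k$-coloring. Choose one, $f$, that uses
as many colors as possible on $T$. Each vertex of $Z$ is adjacent to all other
vertices of $T$, so the $|Z|$ colors of $Z$ do not appear on $A\cup B$. Divide the
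other colors into four sets:
\begin{itemize}
\item $X$, the colors that appear on $A$ but not on $B$;
\item $Y$, the colors that appear on $B$ but not on $A$;
\item $W$, the colors that appear on both $A$ and $B$;
\item $U$, the colors that do not appear on $T$.
\end{itemize}
When they exist, $a_c$ and $b_c$ denote the vertices of color $c$ in the cliques
$A$ and $B$. We have
\[
 |Z|+|X|+|Y|+2|W|=|T|\le k=|Z|+|X|+|Y|+|W|+|U|,
\]
so we can assign distinct colors $u_w\in U$ to the colors $w\in W$.

\medskip\noindent\textbf{Claim 1.} For each $w\in W$, there is a path $P_w$ in
$G_1$ from $a_w$ to $b_w$ whose vertices are colored $w$ or $u_w$.

\noindent\emph{Proof.} Otherwise, interchanging $w$ and $u_w$ on the
$(w,u_w)$-chain containing $a_w$ would increase the number of colors used on $T$.

\medskip\noindent\textbf{Claim 2.} There are pairwise disjoint connected sets
$R_c$, $c\in X\cup Y$, of vertices of $G_1$ with colors in $X\cup Y$, such that
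$a_x\in R_x$ for $x\in X$, $b_y\in R_y$ for $y\in Y$, and an edge joins $R_x$ to
$R_y$ whenever $a_x$ and $b_y$ lie in the same $(x,y)$-chain of $G_1$.

\noindent\emph{Proof.} An arc of $G_1$ with a color in $X\cup Y$ contains at most
one of $s$ and $t$, so it meets $[s,t]$ in an interval. These intervals satisfy
the hypotheses of Lemma~\ref{lem:interval}. Let $R_c$ be the sets of arcs that
the lemma provides. Suppose that $a_x$ and $b_y$ lie in the same $(x,y)$-chain.
If they are adjacent, there is nothing to prove. Otherwise they are joined by a
path colored with $x$ and $y$ that has at least one internal vertex, and all its
internal vertices are in $V_1$. Every edge of this path has an end in $V_1$, so
consecutive arcs of the path meet inside $[s,t]$. Hence $(x,y)$ is a covering
pair, and an arc of $R_x$ meets an arc of $R_y$.

\medskip
The paths $P_w$, the sets $R_c$ and the single vertices of $Z\cup V_2$ are
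pairwise disjoint. Each of them contains exactly one vertex of $G_2$, except that
$P_w$ contains the two nonadjacent vertices $a_w$ and $b_w$. Every vertex of
$G_2$ lies in one of them. Contract each of them to a vertex and delete the rest
of $V_1$. The resulting graph has at most $|T\cup V_2|<|V(\G)|$ vertices, so it
has a $k$-coloring by Lemmas~\ref{lem:contract} and~\ref{lem:minimal}. This gives
a $k$-coloring $g$ of $G_2$ such that
\begin{enumerate}[(a)]
\item $g(a_w)=g(b_w)$ for every $w\in W$;
\item $g(a_x)\ne g(b_y)$ whenever $x\in X$, $y\in Y$ and $a_x$, $b_y$ lie in the
same $(x,y)$-chain of $G_1$ under $f$.
\end{enumerate}

Since $Z\cup A$ and $Z\cup B$ are cliques, each color class of $g$ meets $T$ in
at most one vertex, or in one vertex of $A$ and one of $B$. By (a), the classes
of the second kind are the pairs $\{a_w,b_w\}$, $w\in W$, and some disjoint pairs
$\{a_x,b_y\}$ with $x\in X$ and $y\in Y$.

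For each of the latter pairs, modify $f$ by interchanging $x$ and $y$ on the
$(x,y)$-chain containing $a_x$. By (b), this gives $a_x$ the color of $b_y$ and
changes no other vertex of $T$. Different pairs involve different colors, so the
interchanges do not affect one another. The resulting coloring of $G_1$
partitions $T$ in the same way as $g$, as required.
\end{proof}

We now define the configuration from which the clique minor will be built.

\begin{defn}
Three cliques $C_1,C_2,C_3$ form a \textbf{good triple of order $n$} if
$|C_i\cup C_j|\ge n$ for all $i\neq j$, and
\[
 |C_1|+|C_2|+|C_3|-|C_1\cap C_2\cap C_3|\ \ge\ 2n .
\]
\end{defn}

The left side of the last inequality counts a vertex once if it lies in exactly
one of the cliques, and twice if it lies in two or three. The next two lemmas
apply to every circular arc graph.

\begin{lem}\label{lem:triple}
If $G$ is a circular arc graph and $\omega(G)\le k<\chi(G)$, then $G$ has a good
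triple of order $k+1$.
\end{lem}
\begin{proof}
Choose a point $p$ that is not an endpoint of an arc, and put $Q=\Ov(p)$. Cut the
circle at $p$ and read it clockwise. The arcs outside $Q$ become intervals. Each
arc of $Q$ splits into an \emph{initial piece} at the beginning of the line and a
\emph{final piece} at its end.

Put $H_0=V(G)\setminus Q$. For $j\ge1$, choose $I_j\subseteq H_{j-1}$ greedily.
Take the interval of $H_{j-1}$ that begins first, then the interval of $H_{j-1}$
that begins first after the previous one has ended, and so on for as long as
possible. If $H_{j-1}$ is empty, so is $I_j$. Put $H_j=H_{j-1}\setminus I_j$.

Each $I_j$ is an independent set. The left endpoint of every interval of
$H_{j-1}$ lies in a member of $I_j$, since otherwise the greedy rule would have
chosen that interval. Hence
\begin{equation}\label{eq:tracks}
 \text{if $v\in H_j$, then $\Ov(l(v))$ contains exactly one member of each of
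 $I_1,\dots,I_{j+1}$.}
\end{equation}

Let $m\ge0$ be the least integer such that $Q\cup H_{m+1}$ contains a clique of
size $k-m$, and let $K$ be such a clique. The integer $m$ exists and is at most
$k$, since the empty set is a clique. We have
\begin{equation}\label{eq:omega}
 \omega(G[Q\cup H_m])\le k-m .
\end{equation}
This is the hypothesis on $\omega(G)$ if $m=0$, and follows from the minimality
of $m$ otherwise. On the other hand, $G[Q\cup H_m]$ has no $(k-m)$-coloring,
because $m$ further colors would suffice for $I_1,\dots,I_m$. In particular $H_m$
is nonempty. We will try to color $Q\cup H_m$ with $k-m$ colors, and find the
triple where the attempt fails.

Let $z$ be the interval of $H_m$ that begins last. Put $t=l(z)$ and
$C=H_m\cap\Ov(t)$. Every interval of $H_m\setminus C$ ends before $t$. Since $Q$
and $C$ are cliques, (\ref{eq:omega}) and Theorem~\ref{thm:konig} give a
$(k-m)$-coloring of $G[Q\cup C]$. By (\ref{eq:tracks}), the clique
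$(Q\cup C)\cap\Ov(t)$ has $|\Ov(t)|-m$ vertices, one of which is $z$. Let
$\Lambda$ be the set of those of the $k-m$ colors that appear on no vertex of
this clique other than $z$. Then
\[
 |\Lambda|=(k-m)-(|\Ov(t)|-m-1)=k+1-|\Ov(t)| .
\]

Now color the intervals of $H_m\setminus C$ in the order of their left endpoints.
Give each one a color from $\Lambda$ that appears on none of its previously
colored neighbors. This process cannot be completed. So we reach an interval
$v\in H_m\setminus C$ that has, for each $\lambda\in\Lambda$, a previously
colored neighbor $v_\lambda$ of color $\lambda$. Put $u=l(v)$.

We claim that every $v_\lambda$ lies in $\Ov(u)\setminus\Ov(t)$. Since $v$ ends
before $t$, we have $v_\lambda\ne z$. The definition of $\Lambda$ then shows that
$v_\lambda\notin\Ov(t)$. Thus $v_\lambda$ lies in $H_m\setminus C$ or in $Q$. In
the first case it begins before $v$ and meets $v$, so it contains $u$. In the
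second case its final piece lies after $t$ and misses $v$. So its initial piece
meets $v$, and again it contains $u$. This proves the claim.

The set $R=\{v\}\cup\{v_\lambda:\lambda\in\Lambda\}$ therefore satisfies
\begin{equation}\label{eq:R}
 R\subseteq (Q\cup H_m)\cap(\Ov(u)\setminus\Ov(t))
 \qquad\text{and}\qquad |R|=k+2-|\Ov(t)| .
\end{equation}

Take $C_1=\Ov(u)$, $C_2=\Ov(t)$ and $C_3=K$. By (\ref{eq:R}),
$|C_1\cup C_2|\ge k+2$. Both $u$ and $t$ are left endpoints of members of $H_m$.
So by (\ref{eq:tracks}), each of $C_1$ and $C_2$ contains $m+1$ members of
$I_1\cup\dots\cup I_{m+1}$, and none of these is in $K$. Hence $|C_1\cup C_3|$
and $|C_2\cup C_3|$ are at least $(m+1)+(k-m)=k+1$.

Finally, $C_1\setminus(C_2\cap C_3)$ contains $R$, and it also contains $m$
members of $I_1\cup\dots\cup I_m$, which are not in $R$. Therefore
\[
 |C_1|+|C_2|+|C_3|-|C_1\cap C_2\cap C_3|\ \ge\ (|R|+m)+|\Ov(t)|+(k-m)=2k+2 .
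 \qedhere
\]
\end{proof}

\begin{rem}
If $\chi(G)>\omega(G)$, Lemma~\ref{lem:triple} with $k=\chi(G)-1$ gives
$3\omega(G)\ge2\chi(G)$. The lemma is thus a local form of Karapetyan's
theorem~\cite{Kara}. We need the three cliques themselves, with the bounds on
their pairwise unions, and not only this inequality.
\end{rem}

\begin{lem}\label{lem:minor}
Let $G$ be a circular arc graph that no set of fewer than $n$ vertices
disconnects. If $G$ has a good triple of order $n$, then $K_n$ is a minor of $G$.
\end{lem}
\begin{proof}
Let $C_1,C_2,C_3$ be the triple, and let $D$ be the set of vertices that lie in
at least two of these cliques. Any two vertices of $D$ lie in a common $C_j$, so
$D$ is a clique. We may therefore assume that $\ell=n-|D|$ is positive. Put
$G'=G-D$, $A_j=C_j\setminus D$, $\mathcal A=\{A_1,A_2,A_3\}$ and
$T=A_1\cup A_2\cup A_3$. The $A_j$ are disjoint cliques, and no set of fewer than
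$\ell$ vertices disconnects $G'$. The union of any two of the $C_j$ contains $D$,
so the definition of a good triple gives
\begin{equation}\label{eq:sizes}
 |T|\ge2\ell\qquad\text{and}\qquad |T\setminus A_j|\ge\ell\quad(j=1,2,3).
\end{equation}

It suffices to find $\ell$ vertex disjoint $\mathcal A$-paths in $G'$. Together
with the single vertices of $D$, they form $n$ disjoint connected subgraphs, each
meeting at least two of $C_1,C_2,C_3$. Any two of these subgraphs meet a common
clique, and so are joined by an edge.

Suppose that there are no such paths. Theorem~\ref{thm:mader} gives a partition
$U_0,\dots,U_h$ of $V(G')$, with sets $B_i\supseteq T\cap U_i$ for $i\ge1$, such
that
\begin{equation}\label{eq:mader}
 |U_0|+\sum_{i=1}^{h}\lfloor|B_i|/2\rfloor\le\ell-1 .
\end{equation}
We may assume that $G'[U_i]$ is connected for every $i\ge1$. Indeed, splitting
$U_i$ into its components merely partitions $B_i$, and so does not increase the
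sum.

Let $G^*$ be obtained from $G'-U_0$ by deleting every edge that has both ends in
the same $U_i$. Then $G^*$ contains no $\mathcal A$-path. Hence $V(G^*)$ can be
partitioned into sets $Y_1,Y_2,Y_3$, each a union of components of $G^*$, with
$A_j\setminus U_0\subseteq Y_j$.

\medskip\noindent\textbf{Claim 1.} If $A_j$ meets $U_i$, where $i\ge1$, then
$|B_i\cap Y_j|<|B_i|/2$.

\noindent\emph{Proof.} Fix $j$. For each $i\ge1$, let $S_i=B_i\cap Y_j$ if
$|B_i\cap Y_j|<|B_i|/2$, and let $S_i=B_i\setminus Y_j$ otherwise. Put
$S=U_0\cup S_1\cup\dots\cup S_h$. By (\ref{eq:mader}), $|S|\le\ell-1$.

Consider a path of $G'-U_0$ from $A_j$ to $T\setminus A_j$. Divide it into
maximal subpaths each lying within a single $U_i$. Both ends of a subpath in
$U_i$ belong to $B_i$. The edges between consecutive subpaths are edges of $G^*$,
so none of them enters or leaves $Y_j$. The path begins in $Y_j$ and ends outside
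$Y_j$. Hence some subpath has one end in $B_i\cap Y_j$ and the other in
$B_i\setminus Y_j$, and one of these ends is in $S$.

Thus $S$ meets every path of $G'$ from $A_j$ to $T\setminus A_j$. But $G'-S$ is
connected, and by (\ref{eq:sizes}) it contains a vertex of $T\setminus A_j$.
Therefore $A_j\subseteq S$. A vertex of $A_j\cap U_i$ then lies in both $S_i$ and
$Y_j$, which forces $S_i=B_i\cap Y_j$ and $|B_i\cap Y_j|<|B_i|/2$.

\medskip\noindent\textbf{Claim 2.} There are at least two indices $i\ge1$ such
that $B_i\subseteq T$ and $B_i$ meets all of $A_1,A_2,A_3$.

\noindent\emph{Proof.} For every $i\ge1$ we have
$|T\cap U_i|\le|B_i|\le2\lfloor|B_i|/2\rfloor+1$. Let $r$ be the number of
indices for which both inequalities are equalities. By (\ref{eq:sizes}) and
(\ref{eq:mader}),
\[
 2\ell\le|T|\le|U_0|+\sum_{i=1}^{h}2\lfloor|B_i|/2\rfloor+r\le2(\ell-1)+r ,
\]
so $r\ge2$. For each of these $r$ indices, $B_i$ is a nonempty subset of $T$. By
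Claim~1, each $A_j$ contains fewer than half of the vertices of $B_i$. So $B_i$
meets all three.

\medskip
We may assume that Claim~2 holds for $i=1$ and $i=2$. An edge between $U_1$ and
$U_2$ is an edge of $G^*$, and its ends lie in $B_1\cup B_2\subseteq T$.
Therefore
\begin{equation}\label{eq:same}
 \text{every edge between $U_1$ and $U_2$ has both ends in the same $A_j$.}
\end{equation}

Let $F$ be the set of points of the circle that lie both in an arc of $U_1$ and
in an arc of $U_2$. Let $F_j$ be the set of points that lie both in an arc of
$U_1\cap A_j$ and in an arc of $U_2\cap A_j$. Each $F_j$ is closed, and it is
nonempty because the clique $A_j$ meets both $U_1$ and $U_2$. By (\ref{eq:same}),
the sets $F_1,F_2,F_3$ are pairwise disjoint and their union is $F$. So $F$ has
at least three components.

However, $U_1$ and $U_2$ induce connected subgraphs, so $F$ is the intersection
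of two connected subsets of the circle. Such an intersection has at most two
components, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Every circular arc graph $G$ has the complete graph on $\chi(G)$ vertices as a
minor.
\end{thm}
\begin{proof}
Otherwise let $\G$ and $k$ be as in Table~\ref{tab:notation}. Since
$\omega(\G)\le k<\chi(\G)$, Lemma~\ref{lem:triple} gives a good triple of order
$k+1$ in $\G$. By Lemma~\ref{lem:connected}, no set of fewer than $k+1$ vertices
disconnects $\G$. Lemma~\ref{lem:minor} now shows that $K_{k+1}$ is a minor of
$\G$, which contradicts $k=\eta(\G)$.
\end{proof}

Tao~\cite{Tao} recently proved that the list chromatic number of every circular
arc graph equals its chromatic number. Combined with Theorem~\ref{thm:main}, this
gives the list version of Hadwiger's conjecture for the class.

\begin{cor}
Let $G$ be a circular arc graph with no $K_{k+1}$ minor. If each vertex is given
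a list of $k$ colors, then $G$ has a coloring in which every vertex gets a color
from its own list.
\end{cor}

\end{document}
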